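\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fie}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Mbar}{\overline{\mathcal M}}
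\newcommand{\vir}{^{\mathrm{vir}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Gromov--Witten invariants of crepant contractions\\
with one-dimensional fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We calculate, in every genus, the Gromov--Witten invariants of the curve
classes collapsed by a crepant birational morphism $\fie\colon X\to Y$ with
fibres of dimension at most one. Here $X$ is a complex projective manifold of
any dimension $n\ge3$, and nothing is assumed about the relative Picard
number, the exceptional locus or the singularities of $Y$. On a Calabi--Yau
threefold, the primitive morphisms of this kind are the contractions of
Types~I and~III, whose genus zero invariants were studied by Wilson \cite{W}.
His main theorem concerns the contraction of a conic bundle $E$, with fibre
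class $2\eta$, to a smooth curve of genus $g$. It gives $n_2=2g-2$ for the
number of rational curves of class $2\eta$, and expresses the number $n_1$ of
class $\eta$ in terms of the singular fibres.

Our first result is Theorem~\ref{main}. Let $M_\alpha$ be the Hilbert scheme
of curves $C\subset X$ of a contracted class $\alpha$ with $\chi(\Oh_C)=1$;
only finitely many of these schemes are nonempty. The theorem expresses all
the invariants of contracted classes as integrals over them. In genus zero it
is an Aspinwall--Morrison formula. In genus one it reads
\[
N_{1,\beta}=-\frac1{24}\sum_{k\alpha=\beta}\frac1k
\int_{[\widetilde\cC_\alpha]\vir}c_{n-2}(T_X/l),
\]
where $\widetilde\cC_\alpha$ parametrizes the curves in $M_\alpha$ together
with a tangent line $l$. Higher genus invariants occur only for $n=3$, where
they are those of $\deg[M_\alpha]\vir$ curves of class $\alpha$ with normal
bundle $(-1,-1)$.

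Theorem~\ref{typeIII} makes this explicit for Type~III contractions in any
dimension. If $E$ is contracted to $Z$, then the normalization
$\widetilde Z$ is smooth, and the class replacing $2g-2$ is
$K_{\widetilde Z}-K_Y$. There is also a contribution in class $3\eta$, given
by the singular locus of $Z$. This occurs already for threefolds. It is stated
in \cite{W2}, and repeated in \cite{W} and \cite[Theorem~1.1]{Gr}, that for a
primitive Type~III contraction of a Calabi--Yau threefold the curve $Z$ is
smooth and $E$ is a conic bundle. Example~\ref{example} shows that this needs
correcting, since $Z$ can have triple points. If $Z$ has geometric genus $g$
and $\tau$ singular points, the complete answer is
\[
n_1=-2E^3-16(g-1)-27\tau,\qquad n_2=2g-2,\qquad n_3=\tau,
\]
and all other Gopakumar--Vafa invariants of contracted classes vanish.
Wilson's formulas are the case $\tau=0$. Triple points of this kind have
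appeared in F-theory, as a source of matter in the third symmetric power
representation of $\mathrm{SU}(2)$ \cite{KT}.

The closest work since \cite{W} is that of Bryan, Katz and Leung \cite{BKL},
who found the contribution in every genus of an isolated contractible curve in
a threefold, and of Katz \cite{Ka}, who interpreted their numbers by moduli
spaces of sheaves. Some divisorial threefold contractions are treated in
\cite{BG,BM}, and van Garderen \cite{vG} restricts the classes that can carry
nonzero invariants on a threefold. In higher dimensions there are calculations
for particular geometries, such as transversal $A_r$ singularities in genus
zero \cite{Pe} and simple flops \cite{LLW,ILLW}. The general form of the genus
one invariants of a Calabi--Yau fourfold was predicted in \cite{KP}.

In \S\ref{sec2} we embed a contraction, locally on $Y$, in a family whose
total space has unobstructed contracted curves. This is an algebraic
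substitute for the local deformations of \cite{W,BKL}, and enlarging the base
to gain transversality is an idea also used by Pardon \cite{Pa}. The
information needed about the fibres is collected in \S\ref{sec3}. The two
theorems are proved in \S\ref{sec4} and \S\ref{sec5}, and \S\ref{sec6}
gives a consequence for symplectic deformations.

\section{Contractions and their deformations}\label{sec2}

From now on, a \emph{contraction} is a projective birational morphism
$\fie\colon X\to Y$ from a smooth quasiprojective variety to a normal one,
with fibres of dimension at most one, such that $K_X$ has degree zero on
contracted curves. Then $Y$ has Gorenstein canonical singularities,
$K_X=\fie^*K_Y$ and $R^1\fie_*\Oh_X=0$. Fibres are always scheme theoretic. A
\emph{genus zero curve} is a projective scheme of dimension one with
$h^0(\Oh)=1$ and $h^1(\Oh)=0$. It is Cohen--Macaulay, but may be reducible or
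nonreduced.

We use the following standard facts, in which $Y$ is affine (see
\cite[\S\S3.4--3.5]{VdB}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The functor $H^1(X,-)$ is right exact, so it vanishes on globally
generated sheaves. Thus $H^1(\Oh_W)=0$ for all closed subschemes $W$, and the
one-dimensional fibres are genus zero curves. A proper curve in $X$ with
$\chi(\Oh)=1$ is a genus zero curve, and is a subscheme of a fibre.
\item A line bundle that is nef on a fibre is globally generated near it. If
it is ample there, it is normally generated and very ample.
\item After an \'etale base change, any one component of a fibre can be
contracted without contracting the others.
\item A sheaf supported on a fibre, with $H^0=H^1=0$, is an iterated extension
of sheaves $\Oh_\Ga(-1)$, where $\Ga\cong\PP^1$ is a component of the fibre.
\end{enumerate}
We call $\fie$ \emph{versal} if $R^1\fie_*T_X=0$.

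\begin{lem}\label{versal}
Let $J$ be a smooth affine variety and $\psi\colon X\to J$ a projective
morphism with fibres of dimension at most one. Suppose that $X$ is a local
complete intersection (lci) variety, that its singular locus is finite over
$J$, and that $H^1(\Oh_X)=0$. Then there are an affine \'etale neighbourhood
$\cJ$ of $J\times0$ in some $J\times\A^r$, and a projective extension
$\cX\to\cJ$ of $\psi$, flat over $\A^r$, with $\cX$ smooth and
$H^1(T_{\cX})=0$. Any finite set of line bundles on $X$ may be assumed to
extend to $\cX$.
\end{lem}

\begin{proof}
The hypotheses give $\Ext^2(\Omega_X,\Oh_X)=0$ and $H^1(\psi^*T_J)=0$. So
deformations of $X$ over $J$ are unobstructed, and induce all first order
deformations of $X$. Choose a formal one over $\C[[s_1,\dots,s_r]]$ whose
Kodaira--Spencer classes generate $\Ext^1(\Omega_X,\Oh_X)$ as an
$\Oh(J)$-module. Line bundles extend, because $H^2(\Oh_X)=0$. Write the given
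ones as differences of sufficiently ample ones. By Grothendieck's existence
theorem, these embed the deformation in a product of projective spaces over
$\Oh(J)[[s]]$.

Choose equations for this scheme and generators for the relations between
them. Artin approximation for henselian pairs \cite{St} gives equations and
relations over an \'etale neighbourhood of $J\times0$ which agree with these
modulo $(s)^2$. They define $\cX$, which is flat along $X$ since the relations
lift. Now apply $\Ext(-,\Oh_X)$ to
\[
0\to\Oh_X^r\to\Omega_{\cX}|_X\to\Omega_X\to0 .
\]
Our choices give $\Ext^1(\Omega_{\cX}|_X,\Oh_X)=0$. The sheaf
$\mathcal Ext^1$ has affine support and $H^2$ vanishes, so this sheaf is zero
too. Therefore $\cX$ is smooth along $X$ and $H^1(T_{\cX}|_X)=0$. It remains
to shrink $\cJ$.
\end{proof}

Suppose also that $X\to Y=\Spec H^0(\Oh_X)$ is birational and crepant. After
shrinking, $\cX\to\cY=\Spec H^0(\Oh_{\cX})$ is then a versal contraction. Since
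$H^1(\Oh_X)=0$, the variety $\cY$ is flat over $\A^r$ with central fibre $Y$,
and the fibres over points of $Y$ are unchanged.

\begin{lem}\label{embed}
Let $\fie$ be versal and $C_0\subset\fie^{-1}(y)$ a genus zero curve. The
general member of any one-parameter flat deformation of the abstract curve
$C_0$ embeds in a fibre of $\fie$, over any given neighbourhood of $y$.
\end{lem}

\begin{proof}
We may take $Y$ affine. As $H^1(T_X|_{C_0})=0$, the relative scheme of
morphisms from the family to $X$ is smooth over the base at the given
embedding. Now use (i).
\end{proof}

\section{The fibres of a contraction}\label{sec3}

In this section $C=\fie^{-1}(y)$ is a one-dimensional fibre, $\fm$ is the
maximal ideal of $y$, $I=\fm\Oh_X$ and $n=\dim X\ge3$. For $n=3$ the next
statement is due to Reid \cite{Re}. In higher dimensions the hypersurface
condition is often taken as a hypothesis, as in \cite[Theorem~C]{VdB}. We
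include a proof so that our theorems need no such hypothesis.

\begin{prop}\label{cDV}
The point $y$ is a compound Du Val (cDV) singularity, and $n-2$ general
elements of $\fm$ cut out a normal surface $S\supset C$ which is a crepant
partial resolution of a Du Val point. In particular $C$ is generically planar,
has embedding dimension at most $3$ everywhere, and has only finitely many
Cohen--Macaulay subcurves.
\end{prop}

\begin{lem}\label{link}
The proposition holds if $Y$ is lci at $y$, or if $C$ is generically lci.
\end{lem}

\begin{proof}
The minimal log discrepancy at $y$ is $n-1$, the codimension of $C$ in $X$. A
normal lci point with this property is cDV \cite[Corollary~1.6]{IR}. The
surface $S$ is then lci, with trivial dualizing sheaf, and birational to a Du
Val surface. A component of its conductor would have negative discrepancy, so
$S$ is normal, and therefore Du Val. Cohen--Macaulay subcurves of $C$ are Weil
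divisors on $S$, so are finite in number.

Now let $C$ be generically lci. Then $n-1$ general elements of $\fm$ cut out a
curve $C\cup H$ with trivial dualizing sheaf, where $H$ has no component in
$C$. By linkage the ideal of $C\cap H$ in $C$ is isomorphic to $\omega_C$, so
$C\cap H$ has length $\chi(\Oh_C)-\chi(\omega_C)=2$.

We claim that $I\Oh_H$ is invertible. Where $C$ is lci, this holds because
$n-1$ general sections of a globally generated bundle of rank $n-1$ on a curve
drop rank by at most one. At each of the finitely many other points $p$, we
may assume that $T_p(C\cup H)=T_pC$. If $p\in H$, then $T_pH=T_p(C\cap H)$ has
dimension at most one, and $H$ is smooth at $p$. This proves the claim.

As $H$ is finite and birational over a general curve section of $Y$, the
multiplicity of $Y$ at $y$ equals the length of $C\cap H$. A Cohen--Macaulay
double point is a hypersurface, so the first case applies.
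\end{proof}

Suppose next that $C$ has irreducible support $\Ga$. By (iv) there is a chain
of genus zero curves
\[
\Ga=C_1\subset C_2\subset\dots\subset C_\ell=C
\]
with ideals $I_k$, such that $L_k=I_k/I_{k+1}\cong\Oh_\Ga(-1)$. Let $P_k$ be the
image of $I_k$ in the conormal bundle $I_1/I_1^2$, which has degree $2$. Let
$G_k$ be $I_k/I_1I_k$ modulo torsion. Since $H^1(I_k)=0$, the summands of $G_k$
have degree at least $-1$. If $k\ge2$ and $C_k$ is generically planar, then
generically $I_k=(x^k,y_1,\dots,y_{n-2})$, and there is an exact sequence
\[
0\to L_k'\to G_k\to P_k\to0,
\]
where the line bundle $L'_k$ is generically spanned by $x^k$. Multiplication
gives a nonzero map $L_1\otimes L_{k-1}\to L'_k$, so $\deg L'_k\ge-2$.

\begin{lem}\label{two}
Suppose that $w=1$, or that $C_w$ is generically planar of embedding dimension
at most $3$ and $P_w$ is nef. Then $I_w$ has no quotient
$F=\Oh_\Ga(-1)^{\oplus2}$.
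\end{lem}

\begin{proof}
Suppose it has, with kernel $I^+$. We construct a divisorial valuation $v$
centred on $\Ga$ whose ideals $\fv_j=\{v\ge j\}$ and bundles
$\gr_j=\fv_j/\fv_{j+1}$ satisfy
\begin{equation}\label{series}
\sum_j\chi(\gr_j)\,t^j=(1-t^{w+1})^{2-n}.
\end{equation}
By (i), this gives $h^0(\Oh_X/\fv_j)=O(j^{n-2})$. But Izumi's theorem
\cite{Iz} says that $\fv_{cj}\cap\Oh_{Y,y}\subset\fm^j$ for some constant $c$.
So $h^0(\Oh_X/\fv_j)$ grows at least like $j^n$, a contradiction.

If $w=1$, give weight $1$ to $F$ and weight $2$ to the kernel of
$I_1/I_1^2\to F$, which has rank $n-3$ and degree $4$. The series is then
\[
\frac{1-2t/(1-t)+4t^2/(1-t^2)}{(1-t)^2(1-t^2)^{n-3}}=(1-t^2)^{2-n}.
\]

Let $w\ge2$. The cokernel of $L'_w\to F$ is a quotient of the nef bundle $P_w$.
This forces $L'_w=L_1\otimes L_{w-1}=\Oh(-2)$, embedded as a subbundle of $F$.
Cover $\Ga$ by affine open sets $U$ and $V$, and choose a retraction
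$F\to L'_w$ on each. The kernels of the resulting maps $I_w\to L'_w$ define
curves $D_U$ and $D_V$. Taking $V$ small, we can choose formal transverse
coordinates along $V$ such that $y_2,\dots,y_{n-2}\in I^+$ and
\[
I_{D_V}=(x^{w+1},y_1,\dots,y_{n-2}).
\]
Let $v$ be the monomial valuation with $v(x)=1$, $v(y_1)=w$ and $v(y_i)=w+1$
for $i\ge2$, so that $\fv_{w+1}=I^+$. Over $U\cap V$ the two curves differ by a
substitution $y_1\mapsto y_1-ax^w$. Use this to reglue the formal neighbourhood
of $\Ga$. The substitution preserves $v$ and acts unipotently on each $\gr_j$
and on $I_1/I_1^2$, so the degrees of these bundles do not change. In proving
\eqref{series} we may therefore assume that $D_U$ and $D_V$ glue to a curve
$D$.

The ideal of $C_w$ in $D$ is $L'_w$, so $\chi(\Oh_D)=0$, and $\omega_D$ has a
nonzero section. This generates $\omega_D$ generically, for otherwise it would
be killed by $L'_w$ and lie in $H^0(\omega_{C_w})=0$. Comparing Euler
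characteristics, we get $\omega_D\cong\Oh_D$. Since $L'_w=L_1L_{w-1}$, the
curves $D$ and $C_w$ have the same tangent spaces. A Gorenstein curve of
embedding dimension at most $3$ is lci, by Serre's theorem. By adjunction the
bundle $I_D|_\Ga$ has degree $0$. Its quotient $A=I_D/I^+\cong F/L'_w$ is a line
bundle of degree $0$, so the kernel $A'$ has rank $n-2$ and degree $0$.

Near any point write $I_D=(y,z_1,\dots,z_{n-2})$ with $z_i\in I^+$. Let
$e_0,\dots,e_w$ lift generators of $\Oh_\Ga,L_1,\dots,L_{w-1},L'_w$. The
monomials $e_iy^az^b$ form a topological basis of the completed local ring over
that of $\Ga$. At the generic point of $\Ga$, the initial forms of $y$ and the
$z_i$ generate the ideal $(x^{w+1},y_1,\dots,y_{n-2})$ and form a regular
sequence. The initial forms of our monomials are therefore independent, and
give local bases of the $\gr_j$. It follows that $\bigoplus\gr_jt^j$ has the
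same class in $K$-theory as
\[
(\Oh_\Ga+L_1t+\dots+L_{w-1}t^{w-1}+L'_wt^w)\otimes
\operatorname{Sym}(At^w+A't^{w+1}).
\]
Its Euler characteristic is $(1-t^w)\cdot(1-t^w)^{-1}(1-t^{w+1})^{2-n}$, which
proves \eqref{series}.
\end{proof}

We can now climb the chain. If $\ell\ge2$, the lemma gives
$I_1/I_1^2=\Oh(-1)\oplus P_2$, with $P_2$ nef of degree $3$. Suppose that
$2\le k<\ell$ and that $C_k$ satisfies the hypotheses of the lemma. Then $G_k$
is the sum of $L_k$ and a nef bundle, and $L'_k\to L_k$ is nonzero because
$P_k$ is nef. So $C_{k+1}$ is generically planar, $P_{k+1}$ is nef, and
\[
P_k/P_{k+1}\cong L_k/L'_k
\]
has length at most one. If it is nonzero at $p$, we say that there is a
\emph{jump at $p$ at step $k$}. The sheaf $T_k=P_2/P_k$ is the torsion of the
conormal sheaf of $\Ga$ in $C_k$, and the embedding dimension of $C_k$ at $p$
is $2+\dim T_k\otimes\C(p)$. Thus we can continue as long as $T_k$ is cyclic
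at every point. There are at most three jumps, since $\deg P_2=3$.

Steps $2$ and $3$, when they exist, are always jumps. Indeed, locally
$I_2=(x^2,y_1,\dots,y_{n-2})$, so $L'_2=L_1^2$. Similarly $I_3$ is either
$(x^3,y_1,\dots,y_{n-2})$ or $(x^2-ty_1,\,xy_1,\,y_1^2,\,y_2,\dots,y_{n-2})$,
where $t$ is a parameter on $\Ga$. In the second case $y_1^2$ is torsion in
$I_3/I_1I_3$, and in both cases $L'_3=L_1\otimes L_2$.

\begin{proof}[Proof of Proposition~\ref{cDV}]
We use induction, for all $n$ at once, on the sum $m(C)$ of the multiplicities
of the components of $C$.

Suppose first that $C$ is reducible. Contract one component, to get
$X\to X'\to Y$. By induction $X'$ is lci, and it has just one singular point
over $y$. After shrinking $Y$, Lemma~\ref{versal} extends $X'\to Y$ to a
contraction $\cX'\to\cY$. Its fibre over $y$ has smaller $m$, so $\cY$ is a
hypersurface at $y$. Hence $Y$ is lci, and Lemma~\ref{link} applies.

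Now let $C$ be irreducible. By Lemma~\ref{link} it suffices to show that $C$ is
generically planar, and for this we may assume that $\fie$ is versal. We are
done unless there is a first $k$ for which $T_{k+1}$ is not cyclic at some
point $p$. Then $k\ge3$. A pencil of degree one on $\Ga$ lifts to a finite flat
retraction $C_{k+1}\to\Ga$, so $\Oh_{C_{k+1}}=\Oh_\Ga\oplus\fn$, where the
nilradical $\fn$ is isomorphic to $\Oh(-1)^k$.

\smallskip\noindent\emph{The case $k=3$.} The multiplication on
$\fn=\Oh(-1)^3$ is given by linear forms, and these vanish at $p$ since the
embedding dimension there is $4$. It is therefore a single linear form times a
constant multiplication, that of $(x)/(x^4)$. Replace $x^4$ by
$x(x-s)(x-2s)(x-3s)$. This deforms $C_4$ to four lines through a point of
embedding dimension $4$. By Lemma~\ref{embed}, such a curve lies in a nearby
fibre $C'$. Semicontinuity of the degree of the fibres, measured by a line
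bundle of degree one on $\Ga$, gives $m(C')\le m(C)$. This contradicts the
reducible case.

\smallskip\noindent\emph{The case $k\ge4$.} The jumps are at steps $2$, $3$ and
$k$. Work over $R=\Oh_{\Ga,p}$, with parameter $t$ and fraction field $K$. Let
$z$ generate $L_k$. Then $T_{k+1}=(R/t^e)u\oplus\C z$ for some $u\in\fn$ and
$e\ge1$. Since $\fn/Rz$ is free and $K/R$ is injective, there is an $R$-linear
map $\lambda\colon\fn\to K$ with $\lambda(z)=0$, $\lambda(\fn^2)\subset R$ and
$\lambda(u)\equiv t^{-e}\bmod R$. Replace $\fn$ at $p$ by
\[
\fn_s=\{a+s\lambda(a)z: a\in\fn\}\subset\fn\otimes K.
\]
As $z\fn=0$, we have $\fn_s^2=\fn^2\subset\fn_s$. We get a flat family of genus
zero curves, all extensions of $C_k$ by $L_k$ with a jump at $p$. For $s\ne0$
the new $T_{k+1}$ is cyclic, because $t^e(u+s\lambda(u)z)\equiv sz\bmod\fn^2$.

By Lemma~\ref{embed} and (iii), such a curve lies in an irreducible fibre $C'$
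of some contraction, and by (iv) its chain extends to one for $C'$. All three
jumps have been used, so the whole chain has embedding dimension at most $3$.
Thus $C'$ is generically planar. By Lemma~\ref{link} it is a divisor
$\ell'\Ga$ on a partial resolution $S$ of a Du Val point, where
$\ell'\ge k+1\ge5$ is a coefficient of the fundamental cycle. So the point has
type $E_8$, and $\ell'$ is $5$ or $6$.

At a point of $S$ of the form $tz=x^j$, with $\Ga=\{x=z=0\}$ and $j<\ell'$, the
first jump is at step $j$. If $\ell'=6$, there are three such points, with
$j=2,3,5$. If $\ell'=5$, then $k=4$ and there is such a point with $j=4$. In
either case the jump at step $k$ is the first one at its point. This
contradicts $T_k\ne0$ at $p$.
\end{proof}

\section{Contractions and Gromov--Witten invariants}\label{sec4}

Let $\fie\colon X\to Y$ be a contraction of a projective $n$-fold. Curve
classes are taken modulo torsion, and Chow groups have rational coefficients.
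For a contracted class $\alpha\ne0$, let $M_\alpha$ be the Hilbert scheme of
curves of class $\alpha$ with $\chi(\Oh)=1$, and $\cC_\alpha\to M_\alpha$ the
universal curve. By (i) and Proposition~\ref{cDV}, there is a finite morphism
$M_\alpha\to Y$. The fibres of $\fie$ have bounded degree, so almost all the
$M_\alpha$ are empty. Let
\[
\widetilde\cC_\alpha=\operatorname{Proj}\operatorname{Sym}
\Omega_{\cC_\alpha/M_\alpha}
\]
be the scheme of triples $(C,p,l)$, where $l$ is a line in $T_pC$. It carries
the bundle $\cQ=T_X/l$ of rank $n-1$.

Let $\fC$ be the stack of genus zero curves. The scheme $M_\alpha$ is open in
the space of maps from the universal curve over $\fC$ to $X$. So
$M_\alpha\to\fC$ has the usual perfect obstruction theory, given by
$H^*(C,T_X|_C)$ and of rank $n$, and hence a virtual pullback \cite{Ma}. The
closure in $\fC$ of the locus of smooth curves has dimension $-3$. The closure
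of the same locus in the stack of triples $(C,p,l)$ has dimension $-2$. Pulling
back these two cycles, we define
\[
[M_\alpha]\vir\in A_{n-3}(M_\alpha)\qquad\text{and}\qquad
[\widetilde\cC_\alpha]\vir\in A_{n-2}(\widetilde\cC_\alpha).
\]
Let $[\cC^m_\alpha]\vir$ be the flat pullback of $[M_\alpha]\vir$ to the $m$th
fibre power of $\cC_\alpha$. Finally, define $b_g$ by
$\sum b_gt^{2g-2}=(2\sin(t/2))^{-2}$. By \cite{FP}, the genus $g$ covers of
degree $k$ of a $(-1,-1)$-curve in a threefold contribute $b_gk^{2g-3}$.

\begin{thm}\label{main}
Let $\fie\colon X\to Y$ be a contraction of a projective manifold of dimension
$n\ge3$, and $\beta\ne0$ a curve class with $\fie_*\beta=0$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item For $\gamma_1,\dots,\gamma_m\in H^*(X,\Q)$,
\[
\langle\gamma_1,\dots,\gamma_m\rangle_{0,\beta}
=\sum_{k\alpha=\beta}k^{m-3}\int_{[\cC^m_\alpha]\vir}
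\gamma_1\times\dots\times\gamma_m .
\]
\item The genus one invariant is
\[
N_{1,\beta}=-\frac1{24}\sum_{k\alpha=\beta}\frac1k
\int_{[\widetilde\cC_\alpha]\vir}c_{n-2}(\cQ).
\]
\item If $n=3$, then
$N_{g,\beta}=b_g\sum_{k\alpha=\beta}k^{2g-3}\deg[M_\alpha]\vir$ for all $g$. If
$n\ge4$, all invariants of class $\beta$ and genus $g\ge2$ vanish.
\end{enumerate}
\end{thm}

The last assertion holds because the virtual dimension $(n-3)(1-g)$ is
negative. The others rest on a dimension count. Write $\Si\subset Y$ for the
image of the exceptional locus, and $T_\fie\subset T_X$ for the set of tangent
vectors killed by $d\fie$.

\begin{lem}\label{count}
Let $\fie$ be versal, with $\dim X=N$. Then $\Si$ has pure dimension $N-3$.
Over a smooth dense open set $\Si^\circ\subset\Si$, the morphism $\fie$ is a
$\PP^1$-bundle whose fibres have normal bundle $\Oh^{N-3}\oplus\Oh(-1)^2$. The
part of $T_\fie$ over $\Si\setminus\Si^\circ$ has dimension at most $N-2$.
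\end{lem}

\begin{proof}
A reduced fibre $C_{\mathrm{red}}$ with $k$ components is the image of a genus
zero stable map $f$ with at least $k-1$ nodes and
$Rf_*\Oh=\Oh_{C_{\mathrm{red}}}$. Then $H^1(f^*T_X)=0$. So the space of stable
maps is smooth of dimension $N-3$ at $f$, and the nodes impose independent
conditions. It follows that the fibres with $k\ge3$ lie over a set of dimension
at most $N-5$. Likewise, the contracted smooth curves and nodal pairs form
smooth families $W_1$ and $W_2$, of dimensions $N-3$ and $N-4$. These are
quasifinite over $Y$, and $W_1$ maps onto $\Si$.

Suppose that $k\le2$ and the fibre is not reduced. By (iv), the ideal of
$C_{\mathrm{red}}$ has a quotient $\Oh_\Ga(-1)$. Composing with maps
$\Oh_\Ga(-1)\to\Oh_{C_{\mathrm{red}}}$ gives tangent vectors to the Hilbert
scheme. They map to zero in $T_yY$, as $H^0(\Oh_\Ga(-1))=0$. For $k=1$ we get
two independent vectors. For $k=2$ we get one, which vanishes at the node and
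so is tangent to $W_2$. But a quasifinite map is generically immersive on every
subvariety. Hence these fibres also lie over a set of dimension at most $N-5$.

The general fibre over $\Si$ is thus a reduced $\PP^1$. Its conormal bundle is
globally generated and its normal bundle has no $H^1$, which gives the stated
splitting. Moreover, the points at which a fibre has embedding dimension $2$
form a set of dimension at most $N-4$. By Proposition~\ref{cDV}, those of
embedding dimension $3$ form a set of dimension at most $N-5$, and no larger
value occurs. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Reduction to the versal case.} Consider any contraction, together with a
morphism from $Y$ to a smooth variety $B$ such that $X\to B$ is smooth of
relative dimension $n$. Take all virtual classes, and the bundle $\cQ$,
relative to $B$. Record curve classes by their degrees on a fixed finite set of
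line bundles, one of them ample. We shall prove the following identities of
cycle classes, where the sums are over $k\alpha=\beta$:
\begin{align}
[\Mbar_{0,m}(X/B,\beta)]\vir&=\sum k^{m-3}[\cC^m_\alpha]\vir,\label{g0}\\
[\Mbar_{1,0}(X/B,\beta)]\vir&=-\tfrac1{24}\sum k^{-1}c_{n-2}(\cQ)\cap
[\widetilde\cC_\alpha]\vir,\label{g1}\\
[\Mbar_{g,0}(X/B,\beta)]\vir&=b_g\sum k^{2g-3}[M_\alpha]\vir\qquad(n=3).
\label{gg}
\end{align}
In \eqref{g0} both sides are pushed forward to the $m$th fibre power of
$\fie^{-1}(\Si)$ over $\Si$, and in the others to $\Si$. Both sides commute
with restriction to open subsets of $Y$, and with flat and Gysin pullback on
$B$.

Starting from the projective $Y\subset\PP$, we use Jouanolou's device. The
variety
\[
J=\{(a,H)\in\PP\times\PP^\vee: a\notin H\}
\]
is affine, and $J\to\PP$ is a torsor under a vector bundle, so pullback along
it is an isomorphism on Chow groups. The variety $X_J=X\times_\PP J$ is open in
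the constant family $X\times\PP^\vee$. It therefore suffices to prove the
identities for $X_J$ over $\PP^\vee$. By Lemma~\ref{versal}, this is the
central fibre of a versal contraction over $\PP^\vee\times\A^r$, to which
generators of the N\'eron--Severi group of $X$ extend.

We may thus assume that $\fie$ is versal and $Y$ is affine. Put $N=\dim X$. For
a component $W$ of $\Si^\circ$, put $E_W=\fie^{-1}(W)$, and let $\alpha_W$ be
the class of its fibres. Over $\Si^\circ$, the scheme $M_\alpha$ is the union
of the $W$ with $\alpha_W=\alpha$, and it has the expected dimension.

\smallskip\noindent\emph{Genus zero.} The classes in \eqref{g0} have dimension
$N-3+m$, and the part of the fibre power over $\Si\setminus\Si^\circ$ has
smaller dimension. So we may work over one $W$. The stable maps there are
covers of the fibres of $E_W$, with obstruction space $H^1(f^*\Oh(-1)^2)$.
Covers of degree $k$ contribute $k^{-3}$, and each marked point contributes a
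factor $k$. This proves \eqref{g0}, for any relative dimension.

\smallskip\noindent\emph{Threefolds.} The classes in \eqref{gg} have dimension
$N-3$, so again we need only the multiplicity along $W$. If $W\to B$ is
generically \'etale, the general fibre of $E_W$ is a $(-1,-1)$-curve in its
threefold, and \cite{FP} applies. In general, use \'etale coordinates to
replace $B$ by $\A^{N-3}$ near a general point of $W$. Let $p$ be the
projection, and let $q\colon Y\to\A^{N-3}$ be generically \'etale on $W$. The
maps $p+sq$ define a family over $\A^{N-3}\times\A^1$, smooth near the fibre in
question. Its multiplicity along $W\times\A^1$ equals both the one for $s=0$
and the one for general $s$. This proves \eqref{gg}.

\smallskip\noindent\emph{Genus one.} We first make $X$ smooth over
$B\times\A^1$. Let $h_1,\dots,h_e$ generate $\Oh(Y)$, and consider the function
$h=\sum u_ih_i$ on $Y\times\A^e$. At a point $x$ where the fibre of $\fie$ has
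embedding dimension $j$, the vanishing of $dh$ on $T_{X/B}$ imposes $n-j$
conditions on $u$. By Lemma~\ref{count}, such points of $\fie^{-1}(\Si)$ form a
set of dimension at most $N-1-j$. So the critical locus of $h$ relative to
$B\times\A^e$ meets $\fie^{-1}(\Si)\times\A^e$ in dimension at most
$N-n+e-1$. After base change to $B\times\A^e$, the classes in \eqref{g1} have
dimension $N-n+e$. We may therefore delete the image of the critical locus from
$Y\times\A^e$. Changing notation, we now have a morphism $Y\to B^+=B\times\A^1$
for which $X\to B^+$ is smooth. Put $T^+=T_{X/B^+}$, a bundle of rank $n-1$.

The spaces of stable maps over $B$ and over $B^+$ coincide. In genus one, the
$K$-theory classes of their obstruction theories differ by the obstruction line
bundle $H^1(\Oh)$, dual to the Hodge bundle. A virtual class depends only on
this $K$-theory class \cite{Si}. Thus, much as for $K3$ fibrations in
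\cite{MP},
\[
[\Mbar_{1,0}(X/B,\beta)]\vir=-\lambda_1\cap[\Mbar_{1,0}(X/B^+,\beta)]\vir .
\]
The divisor of curves with a nonseparating node has class $12\lambda_1$, and
the gluing map has degree $2$ onto it. By the splitting axiom, the right-hand
side is the image of
\[
-\tfrac1{24}\,\Delta^![\Mbar_{0,2}(X/B^+,\beta)]\vir,
\]
where $\Delta\colon X\to X\times_{B^+}X$ is the diagonal. By \eqref{g0} over
$B^+$, this pushes forward to
\begin{equation}\label{diag}
-\frac1{24}\sum_{k\alpha_W=\beta}\frac1k\,\Delta^![G_W],
\end{equation}
where $G_W$ is the closure of $E_W\times_WE_W$ in $X\times_YX$.

The normal cone of the diagonal in $G_W$ has pure dimension $N-1$, and it lies
in $T_\fie\subset T^+$. By Lemma~\ref{count}, it has no component over
$\Si\setminus\Si^\circ$. Its cycle is therefore the closure of the line bundle
$T_{E_W/W}$. Let $\widetilde E_W\subset\PP(T_\fie)$ be the projectivization of
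this closure. The excess intersection formula \cite[Theorem~6.3]{Fu} shows that
$\Delta^![G_W]$ is the image of
\[
c_{n-2}(T^+/l)\cap[\widetilde E_W]=c_{n-2}(\cQ)\cap[\widetilde E_W];
\]
here we use that $T_{X/B}/T^+$ is trivial. On the other hand, the image of
$[\widetilde\cC_\alpha]\vir$ in $\PP(T_\fie)$ has dimension $N-2$. By
Lemma~\ref{count} it is determined over $\Si^\circ$, and so it equals the sum
of the $[\widetilde E_W]$ with $\alpha_W=\alpha$. Substituting in \eqref{diag}
gives \eqref{g1}.
\end{proof}

\section{Calculation of the invariants for Type~III contractions}\label{sec5}

We say that a contraction has \emph{Type~III} if it has relative Picard number
one and contracts a divisor $E$. Then $E$ is irreducible and is the whole
exceptional locus, and $-E$ is $\fie$-ample. Put $Z=\fie(E)$, and let $\eta$ be
the rational contracted class with $E\cdot\eta=-1$. We measure degrees by $-E$,
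and write $m_d$ for the image of $[M_{d\eta}]\vir$ in $A_{n-3}(Y)$.

\begin{thm}\label{typeIII}
Let $\fie$ be a Type~III contraction of a projective manifold of dimension
$n\ge3$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item The fibres over smooth points of $Z$ are plane conics. The other points
of $Z$ are triple points, over which the fibres are cones of degree $3$ in
$\PP^3$. In particular, $M_{d\eta}$ is empty for $d>3$.
\item The normalization $\widetilde Z$ is smooth, $M_{2\eta}=\widetilde Z$, and
$[M_{2\eta}]\vir=K_{\widetilde Z}-K_Y|_{\widetilde Z}$.
\item The singular locus $Z_{\mathrm{sing}}$ is empty or smooth of dimension
$n-3$. It equals $M_{3\eta}$, and $m_3=[Z_{\mathrm{sing}}]$.
\item $m_1=-2\fie_*(E^3)-8m_2-27m_3$.
\end{enumerate}
\end{thm}

\begin{proof}
By (ii), a contracted genus zero curve of degree $d$ is embedded by $\Oh(-E)$
in $\PP^d$ as an arithmetically Cohen--Macaulay curve. For $d=2$ it is a conic.
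For $d=3$ it is defined by the minors of a $2\times3$ matrix of linear forms.
Such curves are smoothable and unobstructed \cite{PS}. The ampleness of $-E$
forces the generic singularity along $Z$ to have type $A_1$ or $A_2$, so the
general fibre is a reduced conic.

Fix $y\in Z$, with fibre $C$ of degree $d$. By Proposition~\ref{cDV}, $n-3$
general elements of $\fm$ have independent differentials along $C$. In the
first three steps we work near $C$ on the smooth threefold that they cut out,
keeping the notation $X$, $Y$, $E$, $Z$. A general $f\in\fm$ gives surfaces
$S_t=\{f=t\}$, with $S_0=S$. For $t\ne0$, the divisor $E|_{S_t}$ is a sum of
disjoint reduced conics $\alpha_i$. Their limits are conics in $C$, so $d\ge2$.

\smallskip\noindent\emph{Step 1: $d\le3$.} Simultaneous resolution identifies
$H_2(S_t,\mathbb Z)$, with the negative of its intersection form, with the root
lattice of the Du Val point $\fie(S)$. The $\alpha_i$ are orthogonal roots, and
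$d=\sum(\alpha_i,\theta)$, where $\theta$ is the fundamental cycle. By Bessel's
inequality, $\sum(\alpha_i,\theta)^2\le4$. If $d\ge4$, then $2\theta$ must be
the sum of four of the $\alpha_i$. So $\theta$ is a nonzero torsion element
modulo the lattice of contracted curves on $S_t$. But the quotient by that
lattice embeds in $H_2(\fie(S_t),\mathbb Z)$, which is torsion free because
$\fie(S_t)$ is a Stein surface.

\smallskip\noindent\emph{Step 2: every conic $C'\subset C$ has
$h^0(\cN_{C'})\le1$.} Suppose that some section $\xi\colon I_{C'}\to\Oh_{C'}$
of the normal bundle is nonzero on an element of $\fm$. The value is a nonzero
constant, so $\cN_{C'}=\Oh\oplus\omega_{C'}$ and $h^0=1$. Otherwise all sections
factor through $I_{C'}/I$. This is zero if $d=2$, and is $\Oh_\Ga(-1)$ for a
line $\Ga$ if $d=3$. The space of maps from $\Oh_\Ga(-1)$ to $\Oh_{C'}$ has
dimension at most one.

\smallskip\noindent\emph{Step 3: the case $d=3$.} Write $Y$ formally as
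$x^2=G(u,v,w)$, so that $x$ lies in the ideal $I_Z=H^0(\Oh(-E))$. This ideal
maps onto $H^0(\Oh_C(-E))=\C^4$, so it needs four generators. Hence $Z$ is not
planar, and $I_Z\cap\fm^2$ has codimension one in $I_Z$. It therefore generates
$\Oh(-E)$ at all points of $C$ but at most one. Away from that point we have
\begin{equation}\label{double}
x\in\Oh(-E)\subset I^2 .
\end{equation}
If $C$ were lci, then $x$ would vanish in the bundle $I/I^2$. This is
impossible, since $\fm/\fm^2$ maps onto $H^0(I/I^2)$ and $\chi(I/I^2)=4$. So
the matrix defining $C\subset\PP^3$ vanishes at a point $p$. Thus $C$ is the
cone, with vertex $p$, over a noncollinear scheme $\Xi\subset\PP^2$ of length
$3$. By Proposition~\ref{cDV}, $\Xi$ is curvilinear. The conics through $\Xi$
then form a net with smooth general member, which defines a Cremona
transformation.

Formally at $p$, the pair $(X,C)$ is isomorphic to $(\PP^3,C)$. No conic
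vanishes doubly along $\Xi$, so by \eqref{double} the function $x$ has order at
least $3$ at $p$. The quadratic terms of $u,v,w$ therefore span the net. Since
$du\,dv\,dw/x$ generates $\omega_X$, the function $x$ is their Jacobian up to a
unit, and it has order exactly $3$. The tangent cone of $S$ is a general member
of the net. So the cycle $E\cdot S$ has multiplicity at most $6$ at $p$, and
hence degree at most $6$. With \eqref{double}, this gives $E\cdot S=2[C]$.

There are thus exactly three $\alpha_i$. Their limits have cycles
$[C]-\Ga_i$, where the $\Ga_i$ are lines with $\sum\Ga_i=[C]$. A conic in $C$
is a Weil divisor on $S$, so it is determined by its cycle. Hence every conic
in $C$ is one of these limits.

Also $H^0(\cN_C)=0$. For a nonzero map $I\to\Oh_C$ sends some element of $\fm$
to a nonzero constant, and so is surjective at $p$. Apply it to the two linear
relations between the three quadrics defining $C$, and take linear terms. We
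find that the three columns of the matrix are dependent over $\C$, which is
absurd.

\smallskip\noindent\emph{Step 4: proof of \textup{(a)--(c)}.} We return to
dimension $n$. The Hilbert schemes of the threefold are cut out in the
$M_{d\eta}$ by $n-3$ functions. By Steps 2 and 3, every point of $M_{2\eta}$
lies on the component dominating $Z$ and has tangent space of dimension at most
$n-2$. So $M_{2\eta}$ is smooth, and it is finite and birational over $Z$. If
$d=2$, it is embedded in $Y$ near $y$, so $Z$ is smooth there. If $d=3$, then
$Z$ has multiplicity $3$. This proves (a). The scheme $M_{3\eta}$ has dimension
at least $n-3$ everywhere, and $n-3$ functions on $Y$ cut it in a reduced
point. This proves (c).

The class $[M_{2\eta}]\vir$ is the first Chern class of the obstruction line
bundle $H^1(\cN_{C'})$. Consider the pairing
\[
{\textstyle\bigwedge^{n-2}}H^0(\cN_{C'})\otimes H^1(\cN_{C'})\to
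H^1(\det\cN_{C'})=\omega_Y^{-1}|_y .
\]
The $n-3$ functions give a surjection $\cN_{C'}\to\Oh^{n-3}$, which by Step~2
is surjective on sections. So the wedge product of a basis of $H^0(\cN_{C'})$
is a nonzero section. By Serre duality the pairing is perfect, and (b) follows.

\smallskip\noindent\emph{Step 5: proof of \textup{(d)}.} This is a version of
the flop argument used in \cite{W} when $g>0$. Replace $X$ by $X_J$ as in
\S\ref{sec4}. Take a versal extension $\Phi\colon\cX\to\cY$ over $\A^r$, with a
line bundle $L$ extending $\Oh(E)$, and fix $k>0$. The contraction $\Phi$ is
small, so $\Phi_*L^k$ and $\Phi_*L^{-k}$ are dual reflexive sheaves. Formally at
a point of $Z$, we can write $\cY$ as $x^2=G(z,s)$, with $s\in\A^r$. As in
\cite{Ko}, the involution $x\mapsto-x$ acts by $-1$ on the class group, and so
interchanges these two sheaves.

The sheaf $\Phi_*L^{-k}$ is flat over $\A^r$, with central fibre
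$\fie_*\Oh(-kE)=I_Z^k$, and the involution preserves this ideal. So
$\Phi_*L^k$ is also flat. Its central fibre maps into $\fie_*\Oh(kE)=\Oh_Y$ as
an ideal, cosupported on $Z$ and locally isomorphic to $I_Z^k$. As $Y$ is
normal and $Z$ has codimension two, it equals $I_Z^k$. Base change now gives
\[
[R\fie_*\Oh(kE)]-[R\fie_*\Oh(-kE)]=-0^![R^1\Phi_*L^k]
\]
in the Grothendieck group of coherent sheaves on $Y$.

Let $W$ be a component of $\Si^\circ$ with $L\cdot\alpha_W=-d$. The calculation
for a $(-1,-1)$-curve shows that $R^1\Phi_*L^k$ has length $\binom{kd+1}3$
along $W$. Apply Riemann--Roch \cite[Theorem~18.3]{Fu}, and compare the
coefficients of $k^3$ in codimension three. We get
$\frac13\fie_*(E^3)=-\frac16\sum d^3m_d$, which is (d).
\end{proof}

Theorems~\ref{main}(c) and~\ref{typeIII} together give the following.

\begin{cor}\label{CY3}
Suppose that a Type~III contraction of a Calabi--Yau threefold contracts $E$ to
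a curve of geometric genus $g$ with $\tau$ singular points. Then the genus zero
Gopakumar--Vafa invariants of the classes $\eta$, $2\eta$ and $3\eta$ are
\[
n_1=-2E^3-16(g-1)-27\tau,\qquad n_2=2g-2,\qquad n_3=\tau .
\]
All other Gopakumar--Vafa invariants of contracted classes vanish, in every
genus.
\end{cor}

When $\tau=0$, substituting the expression for $E^3=K_E^2$ in terms of singular
fibres recovers the formula for $n_1$ in \cite{W}. We now show that $\tau$ can
be positive.

\begin{exa}\label{example}
Let the alternating group $G=\mathfrak A_4$ act on $\PP^5$, with coordinates
$x_1,x_2,x_3,u_1,u_2,u_3$, as follows. The involutions change the signs of two
of the $x_i$, and an element of order three permutes both triples cyclically.
The invariant cubics are spanned by $x_1x_2x_3$, the sums $\sum_ix_i^2u_{i+j}$,
and the cyclically invariant cubics in the $u_i$. Their base locus is the
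triangle $u=x_1x_2x_3=0$, along which their differentials have rank at least
three. So two general invariant cubics define a smooth Calabi--Yau threefold
$V$, and $G$ preserves its $3$-form.

An element of order three fixes three lines in $\PP^5$. These miss the base
locus, so the element acts freely on $V$. The involution fixing $x_1$ fixes two
curves in $V$: the line $\ell_1=\{x_1=u=0\}$, and the smooth complete
intersection $B_1=V\cap\{x_2=x_3=0\}$, of genus $10$. The Klein four-group has
twelve fixed points. Nine of them lie in the plane $x=0$, where $B_1$, $B_2$
and $B_3$ meet. The other three are the vertices of the triangle, where one
$B_i$ meets two of the lines.

Thus $V/G$ is singular along two irreducible curves $Z_1$ and $Z_2$, the images
of the $B_i$ and of the $\ell_i$. It has four points of type $w^2=abc$. At
three of them all three branches belong to $Z_1$, and at the fourth just one
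does. Blowing up the reduced singular locus gives a crepant resolution $X$,
with $K_X=0$ and $h^1(\Oh_X)=0$, and with irreducible exceptional divisors
$E_1$ and $E_2$.

Over each of the four points lie three concurrent $(-1,-1)$-curves $\Ga_i$. If
$D_1,D_2,D_3$ are the local exceptional divisors, then $D_i\cdot\Ga_i=1$ and
$D_j\cdot\Ga_i=-1$ for $j\ne i$. So eleven of these twelve curves have degrees
$(-1,0)$ on $(E_1,E_2)$, and one has degrees $(1,-2)$. The other exceptional
curves have degrees $(-2,0)$ or $(0,-2)$. These degrees determine the numerical
class, since $V/G$ is $\Q$-factorial. Therefore $-E_2$ is nef over $V/G$, and
defines a Type~III contraction $X\to Y$ of $E_1$.

The map $Y\to V/G$ is an isomorphism near the three triple points of $Z_1$, so
$\tau=3$. The curve $\widetilde Z$ is the quotient of $B_1$ by an involution
with ten fixed points, so $g=3$. Counting the lines, we find
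$(n_1,n_2,n_3)=(11,4,3)$. As a check, the normalization of $E_1$ is a conic
bundle over $\widetilde Z$ with ten singular fibres, nine of which form the
conductor. This gives $E_1^3=-26-36=-62$, in agreement with
Corollary~\ref{CY3}.
\end{exa}

\begin{rem}
If $E\to Z$ is a $\PP^1$-bundle, then $\widetilde\cC_{2\eta}=E$, and $\cQ$ is an
extension of $\Oh_E(E)$ by the pullback of $T_Z$. Theorem~\ref{main}(b) becomes
\[
N_{1,2k\eta}=\frac1{12k}\int_Z(K_Z-K_Y)\,c_{n-3}(Z).
\]
\end{rem}

\section{An application to symplectic deformations}\label{sec6}

Wilson used the negativity of $n_2$ for $g=0$ to distinguish such contractions
from small ones. His argument now applies when $Z$ is singular, and in any
dimension.

\begin{cor}
Let $X_1$ and $X_2$ be symplectically deformation equivalent projective
$n$-folds, $n\ge3$, with contractions $\fie_i\colon X_i\to Y_i$. Suppose that
one class $D\in H^2(X_1,\mathbb R)=H^2(X_2,\mathbb R)$ is the pullback of an
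ample class under each $\fie_i$. If $\fie_2$ has Type~III and
$(K_{\widetilde Z}-K_{Y_2})\cdot D^{n-3}<0$ on $\widetilde Z$, then $\fie_1$
contracts a divisor.
\end{cor}

\begin{proof}
By Theorem~\ref{main}(a) and M\"obius inversion, the numbers
$D^{n-3}\cdot[M_\alpha]\vir$ are determined by the invariants
$\langle D^{n-3}H\rangle_{0,\beta}$, for $H\in H^2$ and $D\cdot\beta=0$. They
are therefore the same for $X_1$ and $X_2$. If $\fie_1$ is small, each of its
schemes $M_\alpha$ has dimension at most $n-3$. Its virtual class is then
effective, and these numbers are nonnegative. This contradicts
Theorem~\ref{typeIII}(b) for $\fie_2$.
\end{proof}

\begin{rem}
The bound on the dimension of the fibres cannot be dropped from
Theorem~\ref{main}. The contraction of a plane in a Calabi--Yau threefold has
nonzero Gopakumar--Vafa invariants of positive genus, so part (c) already fails
for it.
\end{rem}

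\noindent Mathematics Subject Classification (2020): 14N35, 14E30, 14J32,
53D45.

\end{document}
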